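\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\nabla}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dof}{Definition}

\begin{document}

\begin{center}
{\LARGE A short proof of the realisation theorem\\[4pt]
for special complex manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5 true cm

\begin{abstract}
Alekseevsky, Cort\'es and Devchand realised every simply connected special
complex, symplectic or K\"ahler manifold, affine or projective, by an
essentially unique holomorphic immersion into $T^*\C^n$ or its
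projectivisation. We give a short, self-contained proof of their theorem in
all these cases. It rests on Freed's closed form of type $(1,0)$, which in
terms of a parallel coframe $\theta$ is $\theta-i\,\theta\circ J$. The
immersion is a primitive of this form, and its properties are read off
pointwise, without special coordinates or auxiliary connections. On a conic
manifold nothing has to be integrated: the immersion is the value of the
form on the Euler field.
\end{abstract}

\medskip\noindent
{\small {\it Key words}: special geometry, special K\"ahler manifolds,
flat connections, Lagrangian immersions.

\noindent {\it MSC}: 53C26, 53C56}

\section*{Introduction}

Special K\"ahler geometry originates in $N{=}2$ supersymmetric field theory
\cite{dWVP}, where it is described by a holomorphic prepotential. It can be
approached extrinsically, through Lagrangian submanifolds of $T^*\C^n$
\cite{C,H}, or intrinsically, through a flat torsionfree connection $\n$
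with $d^\n J=0$ \cite{F}. Alekseevsky, Cort\'es and Devchand \cite{ACD}
extended both approaches to manifolds without a metric and showed that they
are equivalent. By their main theorem, a simply connected special complex,
symplectic or K\"ahler manifold is induced by a holomorphic immersion into
$T^*\C^n$, unique up to the appropriate affine group
\cite[Theorem 4]{ACD}. The theorem has conic and projective versions
\cite[Theorem 9, Remark 3]{ACD}. Among its applications is the realisation
of special K\"ahler manifolds as affine hyperspheres \cite{BC}.

Our aim is to derive all of these statements from one object. Let
$\theta:TM\to\R^{2n}$ be a $\n$-parallel coframe and put
\[ \Theta=\theta-i\,\theta\circ J . \]
The real and imaginary parts of $d\Theta$ are, up to sign, the torsion of
$\n$ and $d^\n J$. The immersion of a special manifold, and that of a conic
manifold with Euler field $\xi$, are given respectively by
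\[ \phi(q)=\int_p^q\Theta \qquad\mbox{and}\qquad \phi=\Theta(\xi) . \]
Uniqueness holds because two parallel coframes differ by a constant matrix.

The idea of integrating this form is due to Freed
\cite[(1.7)--(1.10)]{F}, who writes it as the projection onto $T^{1,0}M$.
Its components also occur in \cite[Theorem 2]{H}, in
\cite[\S 3.4.3]{CRTV} and in \cite{ACD}. The role of the Euler field is
known as well, see \cite[\S 4]{F} and \cite[\S 3]{CM}. We claim no new
mechanism. The simplification is that $\Theta$ alone suffices, so that the
following parts of the earlier proofs can be dropped.

\begin{itemize}
\item The proof in \cite{ACD} studies a circle of flat connections,
constructs special coordinates, extends them holomorphically and glues
them. In the conic case it also solves a functional equation to normalise
the constants of integration. None of these steps occurs here.

\item Cort\'es and Hasegawa \cite[\S 2.2]{CH} gave a second proof for
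special complex manifolds and their projective quotients. They verify the
Gauss, Codazzi and Ricci equations for a second connection, construct a
flat connection on $TM\oplus TM$ and apply the existence theorem for
holomorphic affine immersions. Here the only integrability condition is
$d\Theta=0$.

\item The arguments of Freed and Hitchin are the closest to ours. They are
local and concern the K\"ahler case, and there our gain is modest. Freed
obtains the Lagrangian property as the symmetry of a period matrix. This
presupposes that $n$ of the $2n$ components of $\phi$ are coordinates,
which can fail for an indefinite metric \cite[\S 3.5]{LMVV}. Hitchin checks
two real Lagrangian conditions in flat coordinates. We use a pointwise
identity which holds for every signature and for symplectic forms of any
type.

\item In \cite{ACD}, \cite[Theorem 2]{CM} and \cite[Proposition 2.7]{CH}
the conic immersion is obtained from the affine one by finding the right
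translation. The formula $\phi=\Theta(\xi)$ needs neither the affine
existence theorem nor a translation, and it proves at the same time that
conic manifolds are special.
\end{itemize}

Section 1 treats the affine case, where the whole argument consists of
Lemma \ref{key} and Theorems \ref{constr} and \ref{main}. Section 2 treats
the conic and projective cases. It includes the assertion, made without
proof in \cite[Remark 3]{ACD}, that in the projective case only the
quotient has to be simply connected. In both sections we also deduce the
local description by free holomorphic data. No result from the literature
on special geometry is assumed.

\section{Affine special geometry}

\subsection{Special manifolds and coframes}

Throughout, $(M,J)$ is a connected complex manifold of complex dimension
$n$, and the terminology is that of \cite{ACD}. For a connection $\n$ and a
field of endomorphisms $B$ we write
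\[ d^\n B(X,Y)=\n_X(BY)-\n_Y(BX)-B[X,Y] . \]
In particular $d^\n\Id$ is the torsion $T$ of $\n$.

\begin{dof}
A flat torsionfree connection $\n$ with $d^\n J=0$ makes $M$ a
{\sf special complex manifold}. If a $\n$-parallel symplectic form $\omega$
is also given, $M$ is {\sf special symplectic}. If moreover $\omega$ is
$J$-invariant, $M$ is {\sf special K\"ahler}, with the possibly indefinite
metric $g=\omega(J\cdot,\cdot)$.
\end{dof}

Let $V=T^*\C^n=\C^{2n}$, with coordinates $z^k,w_k$ and symplectic form
$\Omega=\sum dz^k\wedge dw_k$. Complex conjugation is denoted by $\tau$,
its fixed set by $V^\tau=\R^{2n}$, and $\gamma=i\,\Omega(\cdot,\tau\cdot)$
is the associated Hermitian form.

By a {\it coframe} we mean a $V^\tau$-valued 1-form $\theta$ on $M$ which
is an isomorphism on each tangent space. It determines a flat connection
$\n$, a $\n$-parallel nondegenerate 2-form $\omega$ and a $V$-valued 1-form
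$\Theta$ by
\begin{equation}\label{data}
\theta(\n_XY)=X(\theta Y),\qquad
\omega=2\,\Omega(\theta\cdot,\theta\cdot),\qquad
\Theta=\theta-i\,\theta\circ J .
\end{equation}
The first equation says that $\theta$ is $\n$-parallel. Note that
$\Theta\circ J=i\,\Theta$.

\begin{lemma}\label{key}
For any coframe $\theta$ the data (\ref{data}) have the following
properties.
\begin{enumerate}
\item[(i)] $\Theta$ is closed if and only if $(M,J,\n)$ is special complex.
\item[(ii)] $\Omega(\Theta\cdot,\Theta\cdot)=0$ if and only if $\omega$ is
$J$-invariant. In that case
$\gamma(\Theta\cdot,\Theta\cdot)=g+i\omega$, where
$g=\omega(J\cdot,\cdot)$.
\end{enumerate}
\end{lemma}

\pf The first equation of (\ref{data}) gives
$d(\theta\circ B)=\theta\circ d^\n B$ for every $B$. Hence
$d\Theta=\theta\circ T-i\,\theta\circ d^\n J$, which proves (i). The other
two equations give
\begin{align*}
2\,\Omega(\Theta X,\Theta Y)
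 &=\omega(X,Y)-\omega(JX,JY)-i\bigl(\omega(JX,Y)+\omega(X,JY)\bigr),\\
2\,\gamma(\Theta X,\Theta Y)
 &=\omega(JX,Y)-\omega(X,JY)+i\bigl(\omega(X,Y)+\omega(JX,JY)\bigr).
\end{align*}
This proves (ii), since $J$-invariance of $\omega$ is equivalent to
$\omega(X,JY)=-\omega(JX,Y)$.
\epf

\subsection{The extrinsic realisation of special manifolds}

\begin{dof}
A holomorphic immersion $\phi:M\to V$ is {\sf totally complex} if
$d\phi(T_pM)\cap V^\tau=0$ for all $p$. It is {\sf Lagrangian} if
$\phi^*\Omega=0$, and {\sf nondegenerate} if $\phi^*\gamma$ is
nondegenerate.
\end{dof}

For any holomorphic map $\phi:M\to V$, the form $\theta=\Re d\phi$
satisfies
\begin{equation}\label{CR}
d\phi=\theta-i\,\theta\circ J ,
\end{equation}
by the Cauchy--Riemann equations. Thus $d\phi(X)$ is real exactly when
$\theta(JX)=0$. It follows that $\phi$ is a totally complex immersion if
and only if $\theta$ is a coframe. We then call $\theta$ the coframe of
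$\phi$, and say that $\phi$ {\it induces} the connection and the 2-form in
(\ref{data}). These are the induced data of \cite{ACD}: the functions
$x^k=\Re z^k$, $y_k=\Re w_k$ pull back to $\n$-affine coordinates, and
$\omega=2\phi^*\sum dx^k\wedge dy_k$.

\begin{thm}\label{constr}
Let $\phi:M\to V$ be a holomorphic immersion.
\begin{enumerate}
\item[(i)] If $\phi$ is totally complex, the induced data make $M$ special
symplectic. They make it special K\"ahler if and only if $\phi$ is
Lagrangian, and then $\phi^*\gamma=g+i\omega$.
\item[(ii)] If $\phi$ is Lagrangian, it is nondegenerate if and only if it
is totally complex.
\end{enumerate}
\end{thm}

\pf Part (i) is Lemma \ref{key} for the closed form $\Theta=d\phi$. The
form $\omega$ is closed because it is parallel for a torsionfree
connection. Now let $\phi$ be Lagrangian. If it is totally complex, then
$\phi^*\gamma=g+i\omega$ is nondegenerate. If it is not, some $d\phi(T_pM)$
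contains a real vector $v\neq0$, and $\gamma(u,v)=i\,\Omega(u,v)=0$ for all
$u\in d\phi(T_pM)$.
\epf

We come to the main theorem. Put $G=\GL(2n,\R)$ when dealing with special
complex manifolds, and $G=\Sp(2n,\R)$ when dealing with special symplectic
or K\"ahler manifolds. The maps $v\mapsto Av+b$ with $A\in G$ and $b\in V$
are precisely the affine transformations of $V$ whose linear part preserves
$\tau$, respectively $\tau$ and $\Omega$.

\begin{thm}\label{main}
Let $M$ be simply connected.
\begin{enumerate}
\item[(i)] If $(M,J,\n)$ is special complex, then $\n$ is induced by a
totally complex holomorphic immersion $\phi:M\to V$. The induced 2-form
makes $M$ special symplectic.
\item[(ii)] If $(M,J,\n,\omega)$ is special symplectic, then $\n$ and
$\omega$ are induced by a totally complex holomorphic immersion
$\phi:M\to V$.
\item[(iii)] If $(M,J,\n,\omega)$ is special K\"ahler, then $\n$ and
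$\omega$ are induced by a nondegenerate Lagrangian holomorphic immersion
$\phi:M\to V$, and $g=\Re\phi^*\gamma$.
\end{enumerate}
In each case the immersions with these properties are exactly the maps
$A\phi+b$ with $A\in G$ and $b\in V$.
\end{thm}

\pf Fix $p\in M$ and a linear isomorphism $T_pM\to V^\tau$. If $\omega$ is
given, choose one which takes $\omega_p$ to $2\,\Omega|_{V^\tau}$. As $\n$
is flat and $M$ is simply connected, this isomorphism extends to a parallel
coframe $\theta$. The connection in (\ref{data}) is then the given one. So
is the 2-form, because parallel forms which agree at $p$ are equal.

By Lemma \ref{key}(i) the form $\Theta$ is closed, so we may define
\[ \phi(q)=\int_p^q\Theta . \]
Since $\Theta\circ J=i\,\Theta$ and $\Re\Theta=\theta$, the map $\phi$ is a
totally complex holomorphic immersion with coframe $\theta$. It therefore
induces the given data, and the remaining assertions of (i) and (iii)
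follow from Theorem \ref{constr}.

Another totally complex holomorphic immersion $\phi'$ induces $\n$ if and
only if its coframe is parallel, that is, of the form $A\theta$ with a
constant $A\in\GL(2n,\R)$. It induces the same 2-form as $\phi$ if and only
if $A\in\Sp(2n,\R)$. By (\ref{CR}), having coframe $A\theta$ means
$d\phi'=A\,d\phi$, that is, $\phi'=A\phi+b$. By Theorem \ref{constr} this
also covers case (iii).
\epf

\subsection{Local holomorphic data}

To write the immersion locally as a graph we need a fact from linear
algebra. It is a form of \cite[Lemma A.1]{CRTV}, and we include a proof.

\begin{lemma}\label{shear}
Let $P,Q$ be complex $n\times n$ matrices with $\ker P\cap\ker Q=0$. Then
$P+SQ$ is invertible for some real symmetric matrix $S$.
\end{lemma}

\pf Choose $S$ such that $K=\ker(P+SQ)$ has minimal dimension, and suppose
that $0\neq u\in K$. Then $Qu\neq0$. The space $\R^n$ spans $\C^n$ and is
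not the union of two proper subspaces. Hence there is $s\in\R^n$ outside
the image of $P+SQ$ with $s^tQu\neq0$. The kernel of $P+(S+ss^t)Q$ is
$\{v\in K: s^tQv=0\}$, which is smaller than $K$. This is a contradiction.
\epf

A holomorphic 1-form $\alpha=\sum F_k\,dz^k$ on a domain in $\C^n$ is a
holomorphic immersion $z\mapsto(z,F_1(z),\ldots,F_n(z))$ into $V$. It is
called {\it regular} if $\Im(\partial F_k/\partial z^j)$ is invertible. A
holomorphic function $F$ is called {\it nondegenerate} if $dF$ is regular.

\begin{cor}\label{local}
Locally, the special complex and special symplectic manifolds are exactly
those induced by regular holomorphic 1-forms. The special K\"ahler
manifolds are exactly those induced by the differentials of nondegenerate
holomorphic functions.
\end{cor}

\pf Let $H=(\partial F_k/\partial z^j)$. A tangent vector $(v,Hv)$ of the
graph is real if and only if $v$ is real and $(\Im H)v=0$. So $\alpha$ is
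totally complex if and only if it is regular. Since
$\alpha^*\Omega=-d\alpha$, it is Lagrangian if and only if locally
$\alpha=dF$.

By Theorems \ref{constr} and \ref{main} it remains to show that an
immersion $\phi=(z,w)$ becomes a graph near a given point $p$ after a
transformation in $\Sp(2n,\R)$. Apply Lemma \ref{shear} to $P=dz_p$ and
$Q=dw_p$. The map $(z,w)\mapsto(z+Sw,w)$ lies in $\Sp(2n,\R)$, and $z+Sw$
is a holomorphic coordinate system near $p$.
\epf

\section{Projective special geometry}

\subsection{Conic manifolds}

A {\it local holomorphic $\C^*$-action} is a holomorphic map
$(\lambda,p)\mapsto\varphi_\lambda(p)$ from a neighbourhood of
$\{1\}\times M$ in $\C^*\times M$ to $M$, with $\varphi_1=\Id$ and
$\varphi_\lambda\varphi_\mu=\varphi_{\lambda\mu}$. Identities involving
$\varphi_\lambda$ are meant locally and for $\lambda$ near $1$. The
{\it Euler field} $\xi$ is the generator of the flow $\varphi_{e^t}$. By
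holomorphy in $\lambda$, the field $J\xi$ generates $\varphi_{e^{it}}$.
Complex numbers act on tangent vectors by $(a+ib)X=aX+bJX$.

\begin{dof}
A flat torsionfree connection $\n$ and a local holomorphic $\C^*$-action
make $M$ a {\sf conic complex manifold} if
\begin{equation}\label{conic}
(\varphi_\lambda)_*X=\lambda X
\end{equation}
for all $\n$-parallel local vector fields $X$. With a parallel symplectic
form $\omega$ it is {\sf conic symplectic}, and it is {\sf conic K\"ahler}
if $\omega$ is $J$-invariant.
\end{dof}

The equation $d^\n J=0$ is not assumed here.

\begin{dof}
A holomorphic immersion $\phi:M\to V$ is {\sf conic} if
$\phi\circ\varphi_\lambda=\lambda\phi$ for some local holomorphic
$\C^*$-action. We say that $\phi$ {\sf induces} this action.
\end{dof}

Since $\phi$ is locally an embedding, it determines the action near
$\lambda=1$, and it is conic exactly when its local images are locally
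stable under scaling. The latter is the definition used in \cite{ACD}.

\subsection{The extrinsic realisation of conic manifolds}

\begin{thm}\label{cconstr}
The data induced by a conic totally complex holomorphic immersion $\phi$
make $M$ conic symplectic. They make it conic K\"ahler if and only if
$\phi$ is Lagrangian.
\end{thm}

\pf By Theorem \ref{constr} only (\ref{conic}) has to be checked. Let $X$
be parallel and $q=\varphi_\lambda(p)$. From
$\phi\circ\varphi_\lambda=\lambda\phi$ we get
$\Theta\circ d\varphi_\lambda=\lambda\Theta$, and so
$\Theta(T_qM)=\Theta(T_pM)$. The real part is injective on this subspace,
and $\theta(X)$ is constant. Hence $\Theta(X_p)=\Theta(X_q)$. Therefore
$\Theta(d\varphi_\lambda X_p)=\lambda\Theta(X_q)=\Theta(\lambda X_q)$,
which is (\ref{conic}).
\epf

\begin{thm}\label{cmain}
Let $M$ be a simply connected conic complex, symplectic or K\"ahler
manifold. Then $M$ is special, and there is a conic immersion $\phi:M\to V$
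which induces the given action and has the properties in
Theorem \ref{main}(i), (ii) or (iii) respectively. The immersions with
these properties are exactly the maps $A\phi$ with $A\in G$.
\end{thm}

\pf Choose the parallel coframe $\theta$ as in the proof of
Theorem \ref{main}, and put
\[ \phi=\Theta(\xi)=\theta(\xi)-i\,\theta(J\xi) . \]
Let $X$ be parallel. Differentiating (\ref{conic}) along $\lambda=e^t$ and
$\lambda=e^{it}$ at $t=0$ gives $[X,\xi]=X$ and $[X,J\xi]=JX$. As $\n$ is
torsionfree, this says $\n_X\xi=X$ and $\n_X(J\xi)=JX$. Hence
\[ d\phi(X)=\theta(\n_X\xi)-i\,\theta(\n_X(J\xi))=\Theta(X) . \]
So $\Theta=d\phi$ is closed, and $M$ is special by Lemma \ref{key}(i).
Moreover $\phi$ is a totally complex holomorphic immersion with coframe
$\theta$. It induces the given $\n$ and $\omega$, and Theorem \ref{constr}
supplies the other properties.

Because $d\phi(\xi)=\phi$, the holomorphic function
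$f(s)=\phi(\varphi_{e^s}(q))$ satisfies $f'=f$ for each $q\in M$. Thus
$\phi\circ\varphi_\lambda=\lambda\phi$, and the same holds for every
$A\phi$. Any other immersion $\phi'$ as in the statement has
$d\phi'=A\,d\phi$ with $A\in G$, by the uniqueness in Theorem \ref{main}.
Differentiating $\phi'\circ\varphi_\lambda=\lambda\phi'$ gives
$\phi'=d\phi'(\xi)=A\phi$.
\epf

\noindent
{\bf Remark 1:} Applied to simply connected open subsets, the theorem shows
that every conic manifold is special.

\medskip\noindent
{\bf Remark 2:} Uniqueness up to a {\it linear} map, here and in
\cite[Theorem 9]{ACD}, has to be understood among immersions inducing the
same action. Indeed, $\zeta\mapsto(\zeta,i\zeta)$ and
$\zeta\mapsto(\zeta+1,i\zeta+i)$ are conic immersions of $\C$ with the same
coframe, but only the first vanishes at $0$.

\begin{cor}
Locally, the conic complex and conic symplectic manifolds are exactly those
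induced by regular holomorphic 1-forms with coefficients locally
homogeneous of degree one. The conic K\"ahler manifolds are exactly those
induced by the differentials of nondegenerate holomorphic functions locally
homogeneous of degree two.
\end{cor}

\pf Argue as for Corollary \ref{local}, using Theorems \ref{cconstr} and
\ref{cmain}. The transformation used there is linear, so the immersion
remains conic. A graph $\alpha=\sum F_k\,dz^k$ is conic if and only if
$F_k(\lambda z)=\lambda F_k(z)$ for $\lambda$ near $1$. If $\alpha$ is also
closed, Euler's identity gives $\alpha=dF$ with $F=\frac12\sum z^kF_k$.
\epf

\subsection{The extrinsic realisation of projective special manifolds}

Let $M$ be a conic complex, symplectic or K\"ahler manifold on which $\xi$
has no zeros. The {\it orbits} are the leaves of the distribution $\C\xi$,
and in particular they are connected. Suppose that the projection
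$\pi:M\to\overline M$ onto the space of orbits is a holomorphic submersion
onto a Hausdorff complex manifold. Then $\overline M$ is a {\it projective
special} complex, symplectic or K\"ahler manifold. We write $[v]$ for the
point of $P(V)$ defined by a vector $v\neq0$.

\begin{thm}
If $M$ or $\overline M$ is simply connected, there is a holomorphic
immersion $\overline\phi:\overline M\to P(V)$ such that, near each point of
$M$, we have $\overline\phi\circ\pi=[\phi]$ for an immersion $\phi$ as in
Theorem \ref{cmain}. It is unique up to the action of $G$ on $P(V)$. If $M$
is simply connected, one $\phi$ serves on all of $M$.
\end{thm}

\pf Let $M$ be simply connected and take $\phi$ from Theorem \ref{cmain}.
Since $\phi=d\phi(\xi)$, the map $\phi$ has no zeros and
\[ \ker d[\phi]=(d\phi)^{-1}(\C\phi)=\C\xi=\ker d\pi . \]
The fibres of $\pi$ are connected, so $[\phi]$ descends to a holomorphic
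immersion of $\overline M$.

Now let $\overline M$ be simply connected. Cover $M$ by charts $U$, each
the product of a ball $\pi(U)$ and a disc, in which $\pi$ is the first
projection. The first case gives immersions
$\overline\phi_U:\pi(U)\to P(V)$. By the uniqueness in
Theorem \ref{cmain}, the $G$-orbit of the germ of $\overline\phi_U$ at
$\pi(p)$ is the same for all $U$ containing $p$. It is therefore locally
constant as $p$ moves in a fibre, and so depends only on $\pi(p)$. Thus the
maps $\overline\phi_U$ differ locally by elements of $G$ wherever their
domains overlap. Any one of them can then be continued analytically along
every path in $\overline M$, through germs of the form
$A\overline\phi_U$ with $A\in G$. The monodromy theorem yields
$\overline\phi$.

In either case, two such immersions differ by an element of $G$ on some
open set, by Theorem \ref{cmain}. By the identity theorem they differ by
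that element everywhere.
\epf

\end{document}
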